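\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{exs}[Def]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{thm}[Def]{Theorem}

\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}\newcommand{\G}{\mathcal G}\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\hV}{\widehat{\mathcal V}}
\newcommand{\Set}{\mathbf{Set}}\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\CAT}{\mathbf{CAT}}\newcommand{\Acc}{\mathbf{Acc}}
\newcommand{\SSET}{\mathbf{SSET}}
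\newcommand{\VCAT}{\V\textnormal{-}\mathbf{CAT}}
\newcommand{\VAcc}{\V\textnormal{-}\mathbf{Acc}}
\newcommand{\Ps}{\operatorname{Ps}}

\title{Virtually accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Accessible categories are stable under limits but not under colimits. We prove that their {\em virtual} properties survive both operations, applied in any order, and more generally any accessible 2-functor that respects equivalences. Every enriched category obtained in this way from accessible ones is locally small and virtually cocomplete, and every functor so obtained has a virtual left adjoint. The same holds for $\infty$-categories. The ordinary categories that arise are exactly the localizations of accessible categories at accessible classes of morphisms. We deduce adjoint functor theorems with no solution-set hypothesis, and describe the colimits that exist in the 2-category of accessible categories. In the last section we settle two questions of Lack and Tendas, one of which turns out to be equivalent to Vop\v enka's principle.
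\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Accessible categories owe much of their usefulness to two facts. They are easy to produce, since any limit of accessible categories is accessible \cite[Theorem~5.1.6]{MP89}; and they automatically satisfy the size conditions of the adjoint functor theorem. Lack and Tendas \cite{LT} established both facts over an arbitrary locally presentable base $\V$, expressing the second by means of {\em virtual} notions. A $\V$-functor $F\colon\X\to\Y$ has a {\em virtual left adjoint} if each $\Y(y,F-)$ is a small colimit of representables, and $\X$ is {\em virtually cocomplete} if its free completion under limits is cocomplete. Accessible $\V$-categories are virtually cocomplete, and a $\V$-functor between them is accessible precisely when it has a virtual left adjoint.

Many large categories, however, are built using colimits: homotopy categories, derived categories and Kleisli categories are examples. For colimits there is no comparable theory. Lax colimits of accessible categories are accessible after splitting idempotents \cite[Theorem~5.4.7]{MP89}. Par\'e and Rosick\'y \cite{PR13}, who describe this as the only general result, treat directed colimits of embeddings, using strongly compact cardinals when the embeddings are not full. A general theory has to overcome two difficulties:
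\begin{enumerate}\setlength\itemsep{0.25em}
\item A colimit of accessible categories is seldom accessible \cite[Example~1.1]{PR13}. Its morphisms are words passing through a proper class of objects, so even its local smallness needs proof.
\item Once a colimit has been taken, the limit theorem no longer applies. It says nothing, for instance, about diagrams in a homotopy category.
\end{enumerate}

We show that both difficulties disappear if one asks for the virtual properties in place of accessibility. By a {\em construction} we mean a 2-functor from diagrams of enriched categories to diagrams of enriched categories which preserves smallness, sufficiently filtered colimits, and pointwise equivalences. Pseudolimits, pseudocolimits, localizations, tensor products and accessible changes of base are constructions, and so is any composite of these. The result of applying a construction to a diagram of accessible categories will be called {\em virtually accessible}. Our main result is the following.

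\begin{thm}[\ref{main}]
In a virtually accessible diagram every enriched category is locally small and virtually cocomplete, and every functor has a virtual left adjoint.
\end{thm}

Thus local smallness and the solution-set condition never need to be checked for anything built 2-functorially from accessible categories. The corresponding statement for $\infty$-categories is Theorem~\ref{infty}. For ordinary categories we also show that the process of alternating limits and colimits stabilizes after a single step.

\begin{thm}[\ref{char}]
For a category $\X$ the following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\X$ is virtually accessible;
\item $\X$ is equivalent to a small pseudocolimit of accessible categories and functors;
\item $\X\simeq\A[\W^{-1}]$ for an accessible category $\A$ and an accessible class of morphisms $\W$.
\end{enumerate}
\end{thm}

In particular the homotopy categories in (3) satisfy a limit theorem of their own (Corollary~\ref{holim}). Accessibility itself cannot be recovered by computing colimits differently: we show that a colimit in the 2-category of accessible categories, when it exists, is the Cauchy completion of the usual one, and hence that this 2-category lacks pushouts. We do not give an intrinsic description of the virtually accessible categories, nor do we determine which constructions preserve accessibility.

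Some special cases were known. Positselski and \v S\v tov\'\i\v cek \cite{PS22} proved that the derived category of a locally presentable abelian category is locally small. Solution sets for images of accessible functors appear in \cite{Ros09}, and for suitably definable classes of structures in \cite{BCMR15}. Under Vop\v enka's principle they are obtained for subcategories of stable homotopy categories in \cite{CGR14}. Our method comes from the theory of small functors \cite{Fre69,Kel82,DL07}, in particular from the principle, central to \cite{LT}, that accessible functors are small colimits of representables. We apply that principle one dimension higher, to the construction itself. Representable constructions are limits, and are handled by the theorem of Makkai and Par\'e. What remains is a single colimit, for which we use a version of the small object argument.

We also answer three questions raised in \cite{LT} about conical accessibility. It passes to functor categories (Proposition~\ref{functorcat}). An $\alpha$-accessible $\V$-category need not be conically $\alpha$-accessible (Theorem~\ref{index}). Finally, the characterization of conical accessibility by enriched virtual reflectivity holds for all $\V$ if and only if Vop\v enka's principle does (Theorem~\ref{VP}).

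Section~\ref{back} fixes our conventions, and Section~\ref{colim} treats colimits along functors with virtual left adjoints. The two theorems above and their consequences are proved in Section~\ref{results}. Section~\ref{inftysec} deals with $\infty$-categories, and Section~\ref{last} with Vop\v enka's principle and conical accessibility.

\section{Background notions}\label{back}

\subsection{Large enriched categories}

We fix a Grothendieck universe, whose elements are called {\em small}. Unless we say otherwise, accessibility, local presentability, completeness and Vop\v enka's principle refer to this universe.

A {\em base} is a locally presentable symmetric monoidal closed category $\V$; choose $\alpha_0$ such that it is locally $\alpha_0$-presentable as a closed category. Let $\hV$ be the category of $\alpha_0$-continuous functors from $\V_{\alpha_0}^{op}$ to arbitrary sets. It is symmetric monoidal closed and has limits and colimits indexed by arbitrary sets. It contains $\V$ as a full subcategory closed under tensor products, internal homs, small limits and small colimits; see \cite[Section~3.11]{Kel82} and \cite{Low14}.

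We write $\VCAT$ for the complete and cocomplete 2-category of $\hV$-categories with an arbitrary set of objects, and call these simply $\V$-categories. Limits and colimits of $\V$-categories are computed there. A $\V$-category is {\em locally small} if its homs lie in $\V$, and {\em small} if in addition its set of objects is small. The underlying category of $\X$ is $\X_0$. The copower $\A\cdot\C$ of a $\V$-category $\C$ by a category $\A$ has as objects the pairs $(a,c)$, and as homs the objects $\A(a,a')\cdot\C(c,c')$.

Following \cite{BQR98,LT}, a $\V$-category is {\em $\alpha$-accessible} if it is the free cocompletion of a small one under $\alpha$-flat colimits, and {\em conically $\alpha$-accessible} if the same holds for $\alpha$-filtered colimits. A $\V$-functor is (conically) accessible if it preserves the corresponding colimits for some $\alpha$. Accessible $\V$-categories are conically accessible \cite[Theorem~3.25]{LT}. If $\A$ is conically $\alpha$-accessible then $\A_0$ is $\alpha$-accessible \cite[Proposition~3.14]{LT}. A class of morphisms in an ordinary accessible category is {\em accessible} if it spans an accessible and accessibly embedded full subcategory of the category of arrows.

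\subsection{Small functors}\label{small}

Let $\X$ be locally small. A $\V$-functor $\X\to\hV$ is {\em small} if it is a small weighted colimit of representables, or equivalently the left Kan extension of a $\V$-valued functor on a small full subcategory. Small functors take values in $\V$ and are closed under small colimits. A functor on a small coproduct of $\V$-categories is small if and only if its components are.

A $\V$-functor $F\colon\X\to\Y$ between locally small $\V$-categories induces a restriction functor $F^*\colon[\Y,\hV]\to[\X,\hV]$, which preserves limits and colimits. Its left adjoint $F_!$ preserves representables, and hence small functors.

\begin{Def}[\cite{LT}]
We say that $F$ has a {\em virtual left adjoint} if $F^*$ preserves small functors. We say that $\X$ is {\em virtually cocomplete} if the small functors on $\X$ are closed under small limits.
\end{Def}

Both conditions need only be checked on representables; for the second this is \cite[Theorem~3.8]{DL07}. On an accessible $\V$-category the small functors are the accessible functors into $\V$, and a $\V$-functor between accessible $\V$-categories has a virtual left adjoint if and only if it is accessible \cite[Propositions~4.9 and~4.20]{LT}. When $\V=\Set$, a functor with a virtual left adjoint satisfies the solution-set condition.

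\section{Colimits and virtual left adjoints}\label{colim}

\subsection{Descent}

We first show that the virtual properties can be tested on a cover.

\begin{lem}\label{descent}
Let $(R_i\colon\E_i\to\X)_i$ be a small, jointly essentially surjective family of $\V$-functors between locally small $\V$-categories, each with a virtual left adjoint. Then:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $H\colon\X\to\hV$ is small if and only if every $HR_i$ is;
\item for $\Y$ locally small, $F\colon\X\to\Y$ has a virtual left adjoint if and only if every $FR_i$ has one;
\item if every $\E_i$ is virtually cocomplete, then so is $\X$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$. The induced $R\colon\sum_i\E_i\to\X$ is essentially surjective and has a virtual left adjoint. Thus $R^*$ is a conservative and cocontinuous right adjoint, and so is monadic. It follows that $H$ is the colimit of its bar resolution, whose terms are $(R_!R^*)^{n+1}H$ for $n\geq0$. If $R^*H$ is small then all these terms are small, and hence so is $H$. The converse holds by hypothesis.

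$(2)$. Apply (1) to $HF$, for $H$ a small functor on $\Y$.

$(3)$. Apply (1) to a small limit of small functors, using that each $R_i^*$ preserves limits.
\end{proof}

\subsection{Localizations and pseudocolimits}

\begin{prop}\label{loc}
Let $F,G\colon\E\to\Y$ be $\V$-functors with virtual left adjoints between locally small $\V$-categories. Let $Q\colon\Y\to\X$ be the coinverter of a $\V$-natural transformation $\theta\colon F\Rightarrow G$. Then $\X$ is locally small and $Q$ has a virtual left adjoint.
\end{prop}
\begin{proof}
For $H\colon\Y\to\hV$ write $\theta_H\colon F^*H\to G^*H$ for the induced map, and call $H$ {\em local} if $\theta_H$ is invertible. The functor $Q$ is essentially surjective, and $Q^*$ identifies the functors on $\X$ with the local functors on $\Y$. The local reflection of $\Y(y,-)$ is therefore $Q^*Q_!\Y(y,-)\cong\X(Qy,Q-)$. So both claims follow once we know that the local reflection of a small functor is small.

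The assignment $H\mapsto\theta_H$ is a cocontinuous functor from $[\Y,\hV]$ to the category of arrows of $[\E,\hV]$. It has a left adjoint $\Lambda$, given by the pushout
$$\Lambda(N\to N')=F_!N+_{G_!N}G_!N',$$
where $G_!\Rightarrow F_!$ is the mate of $\theta$. Consider the morphism of arrows $s_H\colon\theta_H\to1_{G^*H}$ with components $\theta_H$ and the identity. Define $H\to H'$ to be the pushout of $\Lambda s_H$ along the counit $\Lambda\theta_H\to H$. This has three properties.
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(a)] If $H$ is small then so is $H'$, since $F^*,G^*,F_!$ and $G_!$ preserve small functors.
\item[(b)] Every map from $H$ to a local $L$ extends uniquely to $H'$. Indeed, a morphism from an arrow $N\to N'$ to the invertible arrow $\theta_L$ amounts to a map $N'\to G^*L$. Hence $\theta_L$ is orthogonal to $s_H$, and $L$ is orthogonal to $\Lambda s_H$.
\item[(c)] The induced $\theta_H\to\theta_{H'}$ factors through the identity arrow $1_{G^*H}$. This is the transpose of the pushout square.
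\end{enumerate}
Let $H$ be small and let $H^\omega$ be the colimit of $H\to H'\to H''\to\cdots$. By (c), $\theta_{H^\omega}$ is the colimit of a sequence of identity arrows, so $H^\omega$ is local. By (b) it is the local reflection of $H$, and by (a) it is small.
\end{proof}

\begin{thm}\label{colimits}
Let $I$ be a small category and let $D\colon I\to\VCAT$ be a diagram of locally small $\V$-categories and $\V$-functors with virtual left adjoints. Then the pseudocolimit $\X$ of $D$ is locally small, and the coprojections $D_i\to\X$ are jointly essentially surjective and have virtual left adjoints. If every $D_i$ is virtually cocomplete, so is $\X$.
\end{thm}
\begin{proof}
Let $\Y$ be the Grothendieck construction of $D$. Its objects are the pairs $(i,x)$ with $x\in D_i$, and
$$\Y((i,x),(j,y))=\sum_{f\colon i\to j}D_j((Df)x,y).$$
This formula shows that $\Y$ is locally small and that the inclusions $R_j\colon D_j\to\Y$ have virtual left adjoints. Each $f\colon i\to j$ gives a canonical transformation $R_i\Rightarrow R_j\circ Df$. Together these form a transformation between two $\V$-functors $\sum_{f\colon i\to j}D_i\to\Y$, both with virtual left adjoints, and $\X$ is its coinverter. Now apply Proposition~\ref{loc} and Lemma~\ref{descent}(3).
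\end{proof}

\section{The main results}\label{results}

\subsection{Constructions}

From now on a {\em diagram} is a 2-functor $D\colon J\to\VCAT$ on a small 2-category. It is {\em small} if every $D_j$ is small. A {\em pointwise equivalence} is a 2-natural transformation whose components are equivalences.

\begin{Def}\label{construction}
Let $\V$ and $\V'$ be bases, and let $J$ and $K$ be small 2-categories. A {\em construction} is a 2-functor $\Phi\colon[J,\VCAT]\to[K,\V'\textnormal{-}\CAT]$ which preserves:
\begin{enumerate}\setlength\itemsep{0.25em}
\item small diagrams;
\item $\alpha$-filtered colimits, of arbitrary size, for some small regular $\alpha$;
\item pointwise equivalences.
\end{enumerate}
\end{Def}

\begin{exs}
Constructions are closed under composition, and include the following.
\begin{enumerate}\setlength\itemsep{0.25em}
\item Restriction along a 2-functor $K\to J$.
\item Pseudolimits and pseudocolimits with small weights, and more generally flexible limits and colimits \cite{BKPS89}. These include products, powers, comma objects, inserters, equifiers, Eilenberg--Moore objects and their duals. The output may also record the original diagram and the projections or coprojections.
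\item The tensor product of $\V$-categories.
\item Change of base along an accessible lax monoidal functor $\V\to\V'$.
\item Any accessible 2-functor on small $\V$-categories, such as an accessible 2-monad.
\end{enumerate}
In (4) and (5) the given functor is extended to large objects by $\alpha$-filtered colimits.
\end{exs}

\begin{Def}
A diagram is {\em virtually accessible} if it is pseudonaturally equivalent to $\Phi(D)$, where $\Phi$ is a construction and $D$ is a diagram of conically accessible categories and functors over some base. An enriched category or functor is virtually accessible if it occurs in such a diagram.
\end{Def}

\begin{exs}\label{examples}
The following are virtually accessible.
\begin{enumerate}\setlength\itemsep{0.25em}
\item The localization $\A[\W^{-1}]$ of an accessible category at an accessible class, since it is the coinverter of $\mathrm{dom}\Rightarrow\mathrm{cod}\colon\W\to\A$. This covers the homotopy category $\mathrm{Ho}(\M)$ of a combinatorial model category \cite[Example~1.1]{PR13}.
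\item The category $\mathrm{Ho}(\M)^\C$ of homotopy commutative diagrams of small shape $\C$. Likewise, the category of algebras for the endofunctor of $\mathrm{Ho}(\M)$ induced by an accessible endofunctor of $\M$ that preserves weak equivalences.
\item The derived category of an accessible abelian category. Kernels and cokernels are accessible functors, being adjoints \cite[Proposition~2.23]{AR94}. So, by the limit theorem, the complexes form an accessible category and the quasi-isomorphisms an accessible class.
\item The Kleisli category of an accessible monad on an accessible category.
\item The category of Banach spaces and all bounded operators. Take for $\V$ the Banach spaces with contractions, and change the base of the $\V$-category $\V$ along the functor sending a space to the set of all its vectors.
\end{enumerate}
\end{exs}

\subsection{Representable constructions}

Fix $J$ and write $\K=[J,\VCAT]$. We study the 2-functors $\K(P,-)$ with $P$ small, out of which every construction will be assembled.

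\begin{lem}\label{dense}
For each small regular $\alpha\geq\alpha_0$ there is a small full sub-2-category $\G$ of $\K$, consisting of small diagrams, such that every diagram is an $\alpha$-filtered colimit of objects of $\G$, and $\K(P,-)\colon\K\to\CAT$ preserves $\alpha$-filtered colimits for all $P\in\G$.
\end{lem}
\begin{proof}
Apply \cite{KL01} to $\hV$. In the sense of arbitrary sets, the underlying category of $\VCAT$ is locally $\alpha_0$-presentable. A strong generator of $\alpha_0$-presentable objects is formed by the unit $\V$-category and the $\V$-categories with two objects freely generated by a single hom in $\V_{\alpha_0}$. Hence $\K_0$ is also locally $\alpha_0$-presentable, generated by the small diagrams $J(j,-)\cdot\C$ with $\C$ as above.

Let $\G$ consist of representatives of the $\alpha$-presentable objects of $\K_0$. These form the closure of the generator under $\alpha$-small colimits. A small colimit of small $\V$-categories is small, since its homs are built from the given ones by tensor products and small colimits \cite{Wol74}. So $\G$ is small and consists of small diagrams.

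Finally, the arrows of $\K(P,D)$ are the maps $P\to D^{\mathbf 2}$. The power $(-)^{\mathbf 2}$ preserves $\alpha$-filtered colimits, because in $\hV$ the unit is $\alpha$-presentable and such colimits commute with pullbacks.
\end{proof}

The next result answers the question in \cite[Remark~5.2]{LT}.

\begin{prop}\label{functorcat}
If $\B$ is conically accessible and $\C$ is small, then $[\C,\B]$ is conically accessible, with sufficiently filtered colimits computed pointwise.
\end{prop}
\begin{proof}
Choose a conically accessible full embedding $\B\to[\E^{op},\V]$ with $\E$ small. Then $[\C,\B]_0$ is equivalent to the pseudopullback of the accessible functors
$$[\C\otimes\E^{op},\V]_0\longrightarrow\prod_{c\in\C}[\E^{op},\V]_0\longleftarrow\prod_{c\in\C}\B_0 .$$
By \cite[Theorem~5.1.6]{MP89} it is accessible and accessibly embedded in $[\C\otimes\E^{op},\V]_0$. The claim now follows from \cite[Theorem~4.36]{LT}.
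\end{proof}

Strict limits of accessible categories need not be accessible, so we have to adjust our diagrams. Write $\Ps(P,D)$ for the category of pseudonatural transformations and modifications. For any diagram $D$ let $D^\sharp_j$ be the pseudolimit of $D$ weighted by $J(j,-)$. By the dual of a standard fact \cite{BKP89,BKPS89}, there is an isomorphism
$$\K(P,D^\sharp)\cong\Ps(P,D),$$
2-natural in $P$, and the map $D\to D^\sharp$ corresponding to the identity is a pointwise equivalence.

\begin{rem}\label{iterate}
A pseudonatural equivalence $D'\to D$ thus gives pointwise equivalences $D'\to D^\sharp\leftarrow D$. Hence constructions respect pseudonatural equivalence, and so they take virtually accessible diagrams to virtually accessible diagrams.
\end{rem}

\begin{lem}\label{sharp}
Let $D$ be a diagram of conically accessible $\V$-categories and $\V$-functors. Then $\K(P,D^\sharp)$ is an accessible category for every small $P$, and every map of small diagrams induces an accessible functor between these categories.
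\end{lem}
\begin{proof}
The category $\Ps(P,D)$ is obtained from the categories $[P_j,D_{j'}]_0$ by products, an iso-inserter and equifiers. The functors involved are given by composition with the $Pf$ and the $Df$. By Proposition~\ref{functorcat} all these categories and functors are accessible. By \cite[Theorem~5.1.6]{MP89}, so are $\Ps(P,D)$ and the evaluations $\Ps(P,D)\to(D_j)_0$ at the objects of the $P_j$.

The evaluations form a small and jointly conservative family, so a functor into $\Ps(P,D)$ from an accessible category is accessible as soon as its composites with them are. For a functor induced by a map of small diagrams, these composites are again evaluations.
\end{proof}

\begin{lem}\label{copower}
Let $\A$ be an ordinary accessible category and $\C$ a small $\V$-category. Then:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $H\colon\A\cdot\C\to\V$ is small if and only if each $H(-,c)\colon\A\to\V_0$ is accessible;
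\item $\A\cdot\C$ is virtually cocomplete;
\item a $\V$-functor $\A\cdot\C\to\A'\cdot\C'$ between two such copowers has a virtual left adjoint if it maps each $\A\times\{c\}$ to some $\A'\times\{c'\}$ by an accessible functor.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$. Suppose first that $\C$ is the unit $\V$-category. The representables are then accessible, and hence so are all small functors. Conversely, if $\A$ is $\lambda$-accessible and $H$ preserves $\lambda$-filtered colimits, then $H\cong\int^{a\in\A_\lambda}\A(a,-)\cdot Ha$ is small. For general $\C$, the functors $\A(a,-)\cdot\C(c',c)$ are accessible, so the inclusions $(-,c)$ have virtual left adjoints and Lemma~\ref{descent}(1) applies.

Both (2) and (3) follow from (1), since accessible functors into $\V_0$ are closed under small weighted limits and under precomposition with accessible functors.
\end{proof}

\subsection{The closure theorem}

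\begin{thm}\label{main}
Let $X$ be a virtually accessible diagram of shape $K$. Then $X_k$ is locally small and virtually cocomplete for every $k\in K$, and $X_u$ has a virtual left adjoint for every morphism $u$ of $K$.
\end{thm}
\begin{proof}
The conclusions are invariant under equivalence, so we may assume that $X=\Phi(D^\sharp)$, with $D$ as in Lemma~\ref{sharp}. Choose $\alpha\geq\alpha_0$ such that $\Phi$ preserves $\alpha$-filtered colimits, and let $\G$ be given by Lemma~\ref{dense}. Fix $k\in K$.

\textsc{The resolution.} For a sequence $\vec P=(P_0,\dots,P_n)$ in $\G$ consider the small $\V'$-category
$$\C_{\vec P}=\big(\G(P_{n-1},P_n)\times\dots\times\G(P_0,P_1)\big)\cdot\Phi(P_0)_k .$$
For an arbitrary diagram $Z\in\K$ put
$$B_n(Z)=\sum_{P_0,\dots,P_n}\K(P_n,Z)\cdot\C_{\vec P}.$$
Since $\Phi$ is a 2-functor, we have $\V'$-functors $\K(P,Z)\cdot\Phi(P)_k\to\Phi(Z)_k$. Together with composition and identities in $\K$, these make $B_\bullet(Z)$ a simplicial object of $\V'\textnormal{-}\CAT$ augmented over $\Phi(Z)_k$; it is the usual bar construction. Let $|B_\bullet(Z)|$ be its pseudocolimit. We obtain a comparison
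$$\varepsilon_Z\colon|B_\bullet(Z)|\longrightarrow\Phi(Z)_k,$$
natural in $Z$.

\textsc{The comparison is an equivalence.} If $Z\in\G$, inserting the identity of $Z$ gives extra degeneracies, so the augmented simplicial object is split. A split simplicial object is a colimit diagram in any $\infty$-category \cite[Lemma~6.1.3.16]{Lur09}, and in particular in the $(2,1)$-category of $\V'$-categories. So $\varepsilon_Z$ is an equivalence for $Z\in\G$.

The domain and the codomain of $\varepsilon_Z$ both preserve $\alpha$-filtered colimits in $Z$. Equivalences are closed under filtered colimits, since the objects and homs of a filtered colimit are the filtered colimits of the objects and homs. By Lemma~\ref{dense}, $\varepsilon_Z$ is therefore an equivalence for every $Z$.

\textsc{Conclusion.} Take $Z=D^\sharp$. By Lemmas~\ref{sharp} and~\ref{copower}(2), each $B_n(Z)$ is locally small and virtually cocomplete. A simplicial operator maps $\K(P_n,Z)\times\{c\}$ to some $\K(P_m,Z)\times\{c'\}$ by restricting along a map $P_m\to P_n$ determined by $c$. So it has a virtual left adjoint, by Lemmas~\ref{sharp} and~\ref{copower}(3). Theorem~\ref{colimits} now shows that $X_k$ is locally small and virtually cocomplete, and that the augmentation
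$$R_k\colon\sum_{P\in\G}\K(P,Z)\cdot\Phi(P)_k\longrightarrow X_k$$
has a virtual left adjoint. Moreover $R_k$ is essentially surjective, since all the other coprojections factor through it.

For $u\colon k\to l$ we have $X_u\circ R_k=R_l\circ\sum_P(1\cdot\Phi(P)_u)$. The right-hand side has a virtual left adjoint by Lemma~\ref{copower}(3), and so $X_u$ has one by Lemma~\ref{descent}(2).
\end{proof}

\begin{rem}
The action of $\Phi$ on 2-cells is essential. The operation $\X\mapsto\X^{op}$ satisfies the three conditions of Definition~\ref{construction}, but it reverses 2-cells. The category of fields is accessible, while its opposite has no weakly initial set and so is not virtually cocomplete.
\end{rem}

\subsection{The characterization theorem}

\begin{thm}\label{char}
For a category $\X$ the following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\X$ is virtually accessible;
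\item $\X$ is equivalent to a small pseudocolimit of accessible categories and functors;
\item $\X\simeq\A[\W^{-1}]$ for an accessible category $\A$ and an accessible class of morphisms $\W$.
\end{enumerate}
In $(2)$ the pseudocolimit can be taken to be a pseudopushout.
\end{thm}
\begin{proof}
$(3)\Rightarrow(2)$. The localization is equivalent to the pseudopushout of the evaluation $\W\times\mathbf 2\to\A$ and the projection $\W\times\mathbf 2\to\W$.

$(2)\Rightarrow(1)$ holds by definition.

$(1)\Rightarrow(3)$. Write $\X\simeq|B_\bullet(Z)|$ with $Z=D^\sharp$, as in the previous proof. Then $\X$ is the localization of the Grothendieck construction $\Y$ of $B_\bullet(Z)$ at the morphisms which are cocartesian over $\Delta^{op}$. Since idempotents need not split in $\Y$, we shall have to modify it.

The categories $\sum_{\vec P}\C_{\vec P}$ form a simplicial object as well; let $\E$ be its Grothendieck construction, which is small. Forgetting the factors $\K(P_n,Z)$ gives a functor $\pi\colon\Y\to\E$ whose fibres $\Y_e$ are accessible. For $v\colon e\to e'$ in $\E$, the morphisms $y\to y'$ over $v$ correspond naturally to the morphisms $v_!y\to y'$ in $\Y_{e'}$, where $v_!$ is one of the accessible restriction functors of Lemma~\ref{sharp}. Such a morphism is cocartesian over $\Delta^{op}$ exactly when $v$ is so and $v_!y\to y'$ is invertible.

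Let $\A$ be the subcategory of $\Y\times(\mathbb N,\leq)$ which has all the objects, and those morphisms $(g,m\leq n)$ for which either $m<n$ or $\pi g$ is an identity. Let $\W$ consist of the morphisms of $\A$ for which $g$ is cocartesian over $\Delta^{op}$.

We first check that the projection $\A\to\Y$ is, up to equivalence, the localization at the morphisms $(1,m\leq n)$. Suppose that $H$ inverts these. Put $t_n=H(1,0\leq n)$, $\bar Hy=H(y,0)$ and $\bar Hg=t_1^{-1}H(g,0\leq1)$. For every morphism $(g,m\leq n)$ of $\A$ we have
$$(1,n\leq n+1)\,(g,m\leq n)\,(1,0\leq m)=(1,1\leq n+1)\,(g,0\leq1),$$
and therefore $H(g,m\leq n)=t_n\,\bar Hg\,t_m^{-1}$. It follows that $\bar H$ is a functor whose restriction to $\A$ is isomorphic to $H$. Restriction to $\A$ is also fully faithful, since the components of a transformation between restricted functors cannot depend on $n$. Hence $\A[\W^{-1}]\simeq\X$.

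By \cite[Theorem~2.19]{AR94} there is an uncountable $\lambda$ such that all the fibres $\Y_e$ are $\lambda$-accessible, and all the $v_!$ preserve $\lambda$-directed colimits and $\lambda$-presentable objects. Along a $\lambda$-directed diagram in $\A$ the second coordinate is eventually constant, so the diagram eventually lies in a single $\Y_e\times\{n\}$. Its colimit there is a colimit in $\A$, because the $v_!$ preserve it. The $\lambda$-presentable objects of $\Y_e\times\{n\}$ remain $\lambda$-presentable in $\A$, because the $v_!$ preserve them. Thus $\A$ is $\lambda$-accessible.

In the same way, a $\lambda$-directed diagram of arrows of $\A$ eventually has constant $v$, $m$ and $n$. So $\W$ is closed under $\lambda$-directed colimits. Writing the domain of a member of $\W$ as a $\lambda$-directed colimit of $\lambda$-presentable objects of its fibre, and applying $v_!$, we express that member as a $\lambda$-directed colimit of members with $\lambda$-presentable domain and codomain. Hence $\W$ is an accessible class.
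\end{proof}

\begin{cor}\label{holim}
Let $(\A_j)_{j\in J}$ be a diagram of accessible categories, equipped with accessible classes $\W_j$, and of accessible functors preserving these classes. Then every small weighted pseudolimit or pseudocolimit of the categories $\A_j[\W_j^{-1}]$ is equivalent to the localization of an accessible category at an accessible class.
\end{cor}
\begin{proof}
The diagram of localizations is a pointwise coinverter, and so is virtually accessible. Apply Remark~\ref{iterate} and Theorem~\ref{char}.
\end{proof}

\subsection{Adjoint functors}

\begin{cor}\label{aft}
Let $F\colon\X\to\Y$ be a virtually accessible $\V$-functor.
\begin{enumerate}\setlength\itemsep{0.25em}
\item If $\X$ is complete then it is cocomplete, and $F$ has a left adjoint if and only if it is continuous.
\item Every $\V$-functor from $\X$ to a complete $\V$-category has a pointwise right Kan extension along $F$.
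\item Let $\V=\Set$, let $\X$ and $\Y$ be triangulated, and let $F$ be exact. If $\X$ has small products and $F$ preserves them, then $F$ has a left adjoint.
\end{enumerate}
\end{cor}
\begin{proof}
Given Theorem~\ref{main}, these are standard arguments.

$(1)$. It suffices to show that a small continuous $H\colon\X\to\V$ is representable. Write $H\cong S_!(HS)$ for a small full subcategory $S\colon\C\to\X$, and let $x=\{HS,S\}$. The limit cylinder gives a map $H\to\X(x,-)$. The identity, seen as an element of $\{HS,HS\}\cong Hx$, gives a retraction of this map. Since idempotents split in $\X$, the functor $H$ is representable.

$(2)$. The limits $\{\Y(y,F-),T\}$ defining the extension of $T$ have small weights.

$(3)$. The functor $H=\Y(y,F-)$ is small and preserves products, so there is an epimorphism $h\colon\X(x,-)\to H$. Its kernel preserves products, and is small by virtual cocompleteness. Hence $H$ is the cokernel of $\X(g,-)$ for some $g\colon x\to x'$. Complete $g$ to a triangle $z\to x\to x'\to\Sigma z$. The map $\X(x,-)\to\X(z,-)$ factors through a map $H\to\X(z,-)$. As $H$ is homological, $h\in Hx$ lifts to $Hz$, and this gives a retraction. Finally, idempotents split in $\X$ by the dual of \cite[Proposition~3.2]{BN93}.
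\end{proof}

For instance, by (2), any functor from an accessible category $\A$ to a complete category has a left derived functor with respect to any accessible class $\W$. No resolutions are needed.

\subsection{Colimits of accessible $\V$-categories}

Let $\VAcc$ be the 2-category of accessible $\V$-categories, accessible $\V$-functors and $\V$-natural transformations.

\begin{thm}\label{acccolim}
Let $D$ be a diagram in $\VAcc$, and let $\X$ be its pseudocolimit in $\VCAT$ for some small weight. The corresponding bicolimit exists in $\VAcc$ if and only if the Cauchy completion $\overline\X$ is accessible, and it is then given by $\overline\X$.
\end{thm}
\begin{proof}
The coprojections into $\X$ are jointly essentially surjective, and have virtual left adjoints by Theorem~\ref{main}. Let $\B$ be accessible. By Lemma~\ref{descent}(2), the pseudo-cocones in $\VAcc$ with vertex $\B$ correspond to the $\V$-functors $\X\to\B$ with a virtual left adjoint. Now $\B$ is Cauchy complete, and restriction identifies the small functors on $\overline\X$ with those on $\X$. So the cocones also correspond to the $\V$-functors $\overline\X\to\B$ with a virtual left adjoint. If $\overline\X$ is accessible, these are the accessible ones, and $\overline\X$ is the bicolimit.

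Conversely, let $\B$ be the bicolimit and $T\colon\X\to\B$ the comparison. The universal property, applied to the accessible $\V$-category $\V$, says that $T^*$ is an equivalence between the categories of small functors on $\B$ and on $\X$. It has the enriched left adjoint $T_!$, so it is an equivalence of $\V$-categories. Passing to small projective objects we obtain $\overline\X\simeq\overline\B\simeq\B$.
\end{proof}

\begin{cor}
The 2-category $\Acc$ of ordinary accessible categories does not have all bipushouts.
\end{cor}
\begin{proof}
The stable homotopy category is a pseudopushout of accessible functors, by Theorem~\ref{char}. It is Cauchy complete and not accessible \cite[Example~1.1]{PR13}.
\end{proof}

\section{The case of $\infty$-categories}\label{inftysec}

Let $\SSET$ be the category of all simplicial sets, enriched over itself and equipped with the Joyal model structure. We identify a simplicial set with the $\infty$-category that it presents. The definitions of Section~\ref{small} apply, with the $\infty$-category of all spaces in place of $\hV$.

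\begin{Def}
Let $J$ and $K$ be small simplicial categories. A {\em simplicial construction} is a simplicial functor $[J,\SSET]\to[K,\SSET]$ which preserves small diagrams, $\alpha$-filtered colimits for some small regular $\alpha$, and pointwise categorical equivalences.
\end{Def}

Colimits with small projectively cofibrant weights are simplicial constructions. So are limits with such weights, when preceded by the fibrant replacement that the enriched small object argument produces from the inner horns \cite[Section~13.2]{Rie14}. This accounts for the small limits and colimits of $\infty$-categories, for powers and for localizations, as well as for all their composites.

\begin{thm}\label{infty}
Let $D\colon J\to\SSET$ be a simplicial functor taking objects to accessible $\infty$-categories and morphisms to accessible functors, and let $\Phi$ be a simplicial construction. Then every $\Phi(D)_k$ is locally small and virtually cocomplete, and every $\Phi(D)_u$ has a virtual left adjoint.
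\end{thm}
\begin{proof}
We go through the ingredients of Theorem~\ref{main}, with $\K=[J,\SSET]$.

\textsc{Section~\ref{colim}.} The proof of Lemma~\ref{descent} applies, using the monadicity theorem \cite[Theorem~4.7.3.5]{Lur17}. The proof of Proposition~\ref{loc} uses only adjunctions, pushouts and sequential colimits, and applies as written, with unique extension understood as an equivalence of mapping spaces. For Theorem~\ref{colimits}, the colimit of a diagram of $\infty$-categories is the localization of the associated cocartesian fibration at its cocartesian edges \cite[Corollary~3.3.4.3]{Lur09}. Over an ordinary category $I$, the mapping spaces of that fibration are given by the same formula as before.

\textsc{Lemma~\ref{dense}.} Take for $\G$ the $\alpha$-presentable diagrams, and note that powers by the $\Delta^n$ preserve filtered colimits.

\textsc{Lemma~\ref{sharp}.} The category $\K$ has projective and injective model structures, both enriched over the Joyal model structure \cite{Mos19}. Let $D^\sharp$ be an injectively fibrant replacement of $D$. Given a small $P$, choose a pointwise trivial fibration $P'\to P$ with $P'$ a small projective cell complex. All objects are injectively cofibrant, so $\K(P,D^\sharp)\to\K(P',D^\sharp)$ is an equivalence.

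The codomain of this map is obtained from the fibrations $(D^\sharp_j)^{\Delta^n}\to(D^\sharp_j)^{\partial\Delta^n}$ by small products, pullbacks and limits of towers, all of which are homotopy limits. We argue by induction along the cells, using \cite[Propositions~5.4.4.3 and~5.4.7.3]{Lur09}. At each stage the $\infty$-category obtained is accessible, and the evaluations at vertices are accessible and jointly conservative. The accessibility of the evaluations ensures that the next attaching map induces an accessible functor. As in Lemma~\ref{sharp}, it follows that maps of small diagrams induce accessible functors.

\textsc{Lemma~\ref{copower}.} An accessible functor from an accessible $\infty$-category to small spaces is the left Kan extension of its restriction to the $\lambda$-compact objects, for suitable $\lambda$. Such functors include the representables and are closed under small limits and colimits \cite[Sections~5.3.3 and~5.3.5]{Lur09}. So the same proof applies to the product of an accessible $\infty$-category with a small one.

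\textsc{The resolution.} Form the bar construction $B_\bullet(Z)$ using products of simplicial sets in place of copowers; this is possible because $\Phi$ is a simplicial functor. Finite products, coproducts and filtered colimits of simplicial sets compute those of $\infty$-categories. The augmented object $B_\bullet(Z)\to\Phi(Z)_k$ is split for $Z\in\G$, and preserves $\alpha$-filtered colimits in $Z$. It is therefore a colimit diagram of $\infty$-categories for all $Z$. Taking $Z=D^\sharp$, we conclude exactly as in Theorem~\ref{main}.
\end{proof}

In particular, the localization of an accessible $\infty$-category at an accessible class of morphisms is locally small. Parts (1) and (2) of Corollary~\ref{aft} hold for the functors $\Phi(D)_u$, with the same proofs.

\section{Vop\v enka's principle and conical accessibility}\label{last}

\subsection{Two forms of Vop\v enka's principle}

Vop\v enka's principle says that the category $\Gra$ of graphs has no large discrete full subcategory. Condition (2) below asks whether the accessibility of $\W$ was needed to make $\A[\W^{-1}]$ locally small. Condition (3) is the question posed after \cite[Theorem~4.37]{LT}. The implications from (1) use a standard argument; compare \cite{CGR14}.

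\begin{thm}\label{VP}
The following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item Vop\v enka's principle holds;
\item the localization of any accessible category at any class of morphisms is locally small;
\item for every base $\V$ and small $\C$, each conically accessibly embedded and virtually reflective full subcategory of $[\C,\V]$ is conically accessible.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). In any sequence of objects of an accessible category indexed by all the small ordinals, some term maps to a later one \cite[Lemma~6.3]{AR94}. So every full subcategory of an accessible category has a weakly initial set. Applying this to coslices, we see that the inclusion of any such subcategory satisfies the solution-set condition. By \cite[Proposition~4.44]{LT} it has a virtual left adjoint. Now (2) follows from Proposition~\ref{loc}, applied to $\mathrm{dom}\Rightarrow\mathrm{cod}\colon\W\to\A$, and (3) follows from \cite[Theorem~4.36]{LT}.

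Suppose now that (1) fails, and let $(G_i)_i$ be a large family of graphs with no morphisms among them except the identities. Every $G_i$ is non-empty.

$(2)$ {\em fails}. Let $\A$ be obtained from $\Gra$ by adding two objects $s$ and $t$, each receiving exactly one morphism from every graph, and no further non-identity morphisms. A directed diagram in $\A$ either lies in $\Gra$ or is eventually constant, and so $\A$ is finitely accessible. Let $\W$ consist of the morphisms $G_i\to s$.

For fixed $i$ define $H\colon\A\to\Set$ as follows. For a graph $G$, the set $HG\subseteq\{0,1\}$ contains $0$ when $G_i$ maps to $G$, and contains $1$ when some $G_j$ with $j\neq i$ does. Let $Ht=\{0,1\}$ and let $Hs$ be a singleton. Then $H$ inverts $\W$, and it sends the zigzag $s\leftarrow G_j\to t$ to the element $0$ exactly when $j=i$. These zigzags are therefore pairwise distinct in $\A[\W^{-1}]$.

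$(3)$ {\em fails}. Let $\V=\Set\times\Set$ and let $\C$ be free on a parallel pair. The objects of $\B=[\C,\V]$ are pairs of graphs, and
$$\B((G,G'),(L,L'))=(\Gra(G,L),\Gra(G',L')).$$
Let $\A$ be the replete full subcategory on all the $(G,\emptyset)$, all the $(\emptyset,G')$, and the $(G_i,G_i)$. With $e_1=(1,\emptyset)$ and $e_2=(\emptyset,1)$ in $\V$, the restriction of $\B((G,G'),-)$ to $\A$ is
$$e_1\times\A((G,\emptyset),-)\;+\;e_2\times\A((\emptyset,G'),-).$$
This is small, so $\A$ is virtually reflective.

A directed diagram in $\A$ that contains a copy of $(G_i,G_i)$ is eventually constant at it. Any other directed diagram has one of its two components empty throughout, and so does its colimit. Hence $\A$ is closed in $\B$ under filtered colimits, and $(G_i,G_i)$ is not a directed colimit of objects of $\A$ not isomorphic to it. It follows that no small set generates $\A$ under filtered colimits.
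\end{proof}

\subsection{The index of conical accessibility}

An $\alpha$-accessible $\V$-category is conically $\alpha^+$-accessible, and \cite[Remark~3.26]{LT} asks whether $\alpha^+$ can be replaced by $\alpha$. It cannot.

\begin{thm}\label{index}
There is a finite cartesian closed base $\V$ such that, for every regular $\alpha$, some $\alpha$-accessible $\V$-category is not conically $\alpha$-accessible.
\end{thm}
\begin{proof}
\textsc{The base.} Let $\V$ be the frame of open sets of the space $\{a,b,x,y\}$ whose minimal neighbourhoods are
$$N_a=\{a\},\qquad N_b=\{b\},\qquad N_x=\{x,a,b\},\qquad N_y=\{y,a,b\}.$$
A point $s$ lies in $U\Rightarrow U'$ exactly when $N_s\cap U\subseteq U'$. A $\V$-category $\C$ is a set with four preorders $\leq_s$ such that $\leq_x$ and $\leq_y$ are contained in both $\leq_a$ and $\leq_b$. A weight $M\colon\C^{op}\to\V$ is a family of $\leq_s$-down-sets $M_s$ with $M_x\cup M_y\subseteq M_a\cap M_b$. A functor $F\colon\C\to\V$ is a similar family of up-sets, and $M*F=\{s\mid M_s\cap F_s\neq\emptyset\}$.

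\textsc{The flat weights.} A weight $M$ is $\alpha$-flat when $M*-$ preserves $\alpha$-small meets and all powers. We claim that this happens if and only if each $M_s$ is $\alpha$-directed, and $M_s$ is $\leq_t$-cofinal in $M_t$ whenever $t\in N_s$.

Preservation of $\alpha$-small meets is equivalent to the first condition, as one sees by testing on representables. If powers are preserved, $t\in N_s$ and $c\in M_t$, then $s$ lies in
$$\{t\}\Rightarrow Mc\;=\;M*(\{t\}\Rightarrow\C(c,-)),$$
so $c\leq_td$ for some $d\in M_s$. Conversely, assume both conditions and let $s$ lie in $U\Rightarrow M*F$. For each $t\in N_s\cap U$ the set $M_t\cap F_t$ is non-empty, and by cofinality so is $M_s\cap F_t$. By directedness a single $d\in M_s$ lies in all these $F_t$. Thus $s$ lies in $M*(U\Rightarrow F)$, and the claim is proved.

\textsc{The example.} Let $Q$ be an $\alpha^+$-saturated dense linear order, so that between any two of its elements there is a strictly increasing $\alpha$-sequence. Order $P=Q\times\{0,1\}$ by setting $(q,i)<(q',i')$ when $q<q'$, and let $\sigma$ be the automorphism exchanging $0$ and $1$.

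Let $\C$ have as objects the disjoint union $P_x+P_y$ of two copies of $P$. The relation $\leq_x$ is the order of $P$ on $P_x$ together with equality on $P_y$, and $\leq_y$ is defined symmetrically. The relations $\leq_a$ and $\leq_b$ are pulled back from $P$ along the maps $(1,1)$ and $(1,\sigma)$ from $P_x+P_y$ to $P$. Let $\A$ be the $\V$-category of $\alpha$-flat weights on $\C$, which is $\alpha$-accessible. Its underlying category $\A_0$ is ordered by inclusion.

Call a down-set $I$ of $Q$ {\em round} if it is $\alpha$-directed and has no greatest element. Such an $I$ gives an $\alpha$-flat weight $M^I$: let $M^I_x\subseteq P_x$ and $M^I_y\subseteq P_y$ be the two copies of $I\times\{0,1\}$, and let $M^I_a=M^I_b$ be their union.

Suppose that $M\leq M^I$ is $\alpha$-flat. Then $M_x$ and $M_y$ are copies of $\alpha$-directed down-sets $L$ and $L'$ of $P$. Their cofinality in $M_a$ gives $L=L'$, and their cofinality in $M_b$ gives $L=\sigma L'$. So $L=I'\times\{0,1\}$ for a down-set $I'$, which is round since $L$ is $\alpha$-directed. Hence $M=M^{I'}$.

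By the choice of $Q$, round down-sets exist, and each round $I$ is the $\alpha$-directed union of the round down-sets having an upper bound in $I$. So no $M^I$ is $\alpha$-presentable in $\A_0$. By the previous paragraph, $M^I$ then receives no morphism from an $\alpha$-presentable object. Thus $\A_0$ is not $\alpha$-accessible, and $\A$ is not conically $\alpha$-accessible.
\end{proof}

\end{document}
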